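# A one-lemma proof of the closure inclusion test for timed automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Herbreteau, Kini, Srivathsan and Walukiewicz showed that inclusion of a zone in the region closure of another zone can be decided by inspecting two clocks at a time, and hence in quadratic time. We give a self-contained proof of about one page. Each direction is a single application of the same elementary lemma. The argument also proves the later inclusion test for the abstraction $\mathfrak a_{\preccurlyeq LU}$. Finally, we show that the original paper's variant for non-canonical $\mathrm{Extra}^+_{LU}$ matrices is not exact as stated, and we prove a corrected statement.

## 1. Previous work and what is new

The main theorem of [1, §3.2], restated below as Theorem 1, characterises when $Z\subseteq \mathrm{Closure}_\alpha(Z')$ for zones $Z$ and $Z'$. It lets a reachability algorithm use a non-convex abstraction while storing only zones.

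**Known proofs.**

* The proof in [1] uses two propositions and four lemmas. By shortening negative cycles, it first shows that disjointness of a region and a zone is witnessed by two variables; a variant of this is due to Bouyer [2]. It then minimises each entry of a region's distance graph over all regions meeting $Z$. This takes three auxiliary graphs and a long case analysis on strictness and rounding.
* Herbreteau, Srivathsan and Walukiewicz [3, Theorem 32] prove a more general test, for the abstraction $\mathfrak a_{\preccurlyeq LU}$ of [4]. Their proof has the same two stages (Propositions 28 and 31).
* The most economical approach I know is the region-free one of [5, 6], which gives quadratic simulation tests for richer kinds of clocks. There, the set of valuations simulating a given $v$ misses $Z'$ exactly when a certain graph has a negative cycle with at most three edges [6, Lemma 51]. A complete proof of Theorem 1 along these lines needs the negative-cycle criterion for emptiness, the shortening of cycles, the elimination of the quantifier over $v\in Z$, and the passage from simulation to regions.

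**What is new.** The proof below uses one lemma, which says when a system of difference constraints has a solution in a box. Applied to $Z$, it produces a valuation outside the closure. Applied to $Z'$, it produces a representative of a given region. No negative-cycle criterion, distance graph of a region, or minimisation over regions is needed. We read weights as half-lines, so strict, non-strict and infinite weights need no separate treatment. No outside result is used.

The lemma itself is not new in substance. It is a form of the short-cycle criterion just mentioned, and we prove it by the classical method of assigning one variable at a time [7]. The idea of matching valuations exactly below the bounds appears in [4, 8]. The contribution is the direct derivation of both directions of the theorem from this lemma.

Sections 2 and 3 contain the whole proof. Section 4 treats LU-bounds, including a counterexample that I have not seen recorded.

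## 2. Definitions and statement

Let $X$ be a finite set of clocks and let $X_0=X\cup\{0\}$. A *valuation* is a vector $v\in\mathbb R_{\ge0}^{X_0}$ with $v_0=0$.

**Weights.** For an integer $c$, identify the weights $(\le,c)$, $(<,c)$ and $(<,\infty)$ with the sets $(-\infty,c]$, $(-\infty,c)$ and $\mathbb R$. The usual order on weights is then inclusion. The usual sum of weights is $A+B=\{a+b:a\in A,\ b\in B\}$.

**Zones.** Let $M=(M_{xy})_{x,y\in X_0}$ be a matrix of weights. A *solution* of $M$ is a vector $u\in\mathbb R^{X_0}$ with $u_y-u_x\in M_{xy}$ for all $x,y$. A *zone* is the set of valuations that solve such a matrix.

As in [1], a non-empty zone $Z$ is given by its *canonical* matrix $(Z_{xy})$. Its entries are the shortest-path weights of the constraints of $Z$, including the constraints that clocks are non-negative. Thus
$$
Z_{xx}=(-\infty,0],\qquad Z_{xy}\subseteq Z_{xz}+Z_{zy},\qquad Z_{x0}\subseteq(-\infty,0].
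$$
If $u$ solves this matrix, subtracting $u_0$ from every coordinate gives a valuation in $Z$. We consider only non-empty zones, since the inclusion question is trivial otherwise.

**Regions.** Fix bounds $\alpha_x\in\mathbb N$ for $x\in X$, and put $\alpha_0=0$. Two valuations lie in the same *region* [9], written $v\sim w$, if the same clocks exceed their bounds in both and, on the remaining elements of $X_0$, the integer parts agree and the fractional parts are ordered in the same way, ties included. Put
$$
\mathrm{Closure}_\alpha(Z')=\{v: v\sim w\text{ for some }w\in Z'\}.
$$
We use two immediate consequences of the definition.

* **(R1)** If $v\sim w$, $v_x\le\alpha_x$ and $v_y\le\alpha_y$, then $v_y-v_x$ and $w_y-w_x$ belong to the same weights. Indeed, they are the same integer or lie strictly between the same two consecutive integers.
* **(R2)** If for each clock $x$ either $v_x=w_x$ or both values exceed $\alpha_x$, then $v\sim w$.

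**Theorem 1** ([1]). *Let $Z,Z'$ be non-empty zones. Then $Z\not\subseteq\mathrm{Closure}_\alpha(Z')$ if and only if there are clocks $x,y\in X$ for which one of the following holds:*

1. *$Z'_{0x}<Z_{0x}$ and $Z'_{0x}\le(\le,\alpha_x)$;*
2. *$Z'_{x0}<Z_{x0}$ and $Z_{x0}\ge(\le,-\alpha_x)$;*
3. *$Z_{x0}\ge(\le,-\alpha_x)$, $Z'_{xy}<Z_{xy}$ and $Z'_{xy}\le(\le,\alpha_y)+\lfloor Z_{x0}\rfloor$.*

*Here $\lfloor(\le,c)\rfloor=(\le,c)$ and $\lfloor(<,c)\rfloor=(\le,c-1)$. In particular, the inclusion can be decided with $O(|X|^2)$ arithmetic operations.*

## 3. The proof

### 3.1 The three conditions as one

For $x,y\in X_0$, let $-m_x$ be the largest integer in $Z_{x0}$, and let $c_{xy}=\sup Z'_{xy}$, which is an integer or $\infty$. Thus $\lfloor Z_{x0}\rfloor=(\le,-m_x)$, $m_x\ge 0$ and $m_0=0$. Call $(x,y)\in X_0\times X_0$ an *obstruction* if
$$
\text{(i) } Z_{xy}\not\subseteq Z'_{xy},\qquad
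\text{(ii) } m_x\le\alpha_x,\qquad
\text{(iii) } m_x+c_{xy}\le\alpha_y .
$$

For a pair of clocks this is condition 3, and for a pair $(0,x)$ it is condition 1. For a pair $(x,0)$ it is condition 2, because (i) then implies (iii): if $m_x+c_{x0}\ge1$, then $Z_{x0}\subseteq(-\infty,1-m_x)\subseteq Z'_{x0}$. The pair $(0,0)$ never satisfies (i).

So we must show that the inclusion fails exactly when there is an obstruction.

### 3.2 The lemma

Consider a finite list of *upper requirements* $u_x\le a$ and *lower requirements* $u_y\ge b$, with real constants and at least one requirement of each kind. Call the list *compatible* with a matrix $M$ if
$$
b-a\in M_{xy}\quad\text{whenever $u_x\le a$ and $u_y\ge b$ are both in the list.}
$$

**Lemma 2.** *If a list is compatible with a canonical matrix $M$, then some solution of $M$ meets all its requirements.*

*Proof.* Fix $z\in X_0$. We claim that, for some real $t$, the list stays compatible when we add both $u_z\le t$ and $u_z\ge t$. Since $0\in M_{zz}$, we only need
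$$
t\in a+M_{xz}\ \text{ for each requirement } u_x\le a,\qquad
t\in b-M_{zy}\ \text{ for each requirement } u_y\ge b .
$$
The sets of the first kind are downward closed, so they are nested. Those of the second kind are upward closed, so they are nested too. It therefore suffices that the smallest set $a+M_{xz}$ meets the smallest set $b-M_{zy}$. It does, because
$$
b-a\in M_{xy}\subseteq M_{xz}+M_{zy}.
$$

Apply the claim to each $z$ in turn, keeping the added requirements, and call the chosen values $t_z$. Compatibility of the final list gives $t_y-t_x\in M_{xy}$, so $(t_z)$ is a solution. For the original requirements it gives $t_x-a\in M_{xx}$ and $b-t_y\in M_{yy}$, that is, $t_x\le a$ and $t_y\ge b$. ∎

### 3.3 Proof of Theorem 1

**Part A: an obstruction refutes the inclusion.** Let $(x,y)$ be an obstruction, and pick $d\in Z_{xy}\setminus Z'_{xy}$. The list
$$
u_x\le0,\qquad u_0\ge-m_x,\qquad u_y\ge d
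$$
is compatible with $Z$, since $-m_x\in Z_{x0}$ and $d\in Z_{xy}$. Take the solution given by Lemma 2 and subtract $u_0$. This gives $v\in Z$ with $v_x\le m_x$ and $v_y-v_x\ge d$. In particular, $v_y-v_x\notin Z'_{xy}$.

Suppose that $v\sim w$ for some $w\in Z'$. Since $v_x\le m_x\le\alpha_x$, (R1) for the pair $(0,x)$ gives $w_x\le m_x\le\alpha_x$. Hence
$$
w_y\le w_x+c_{xy}\le m_x+c_{xy}\le\alpha_y .
$$
Now (R1) transfers $w_y-w_x\in Z'_{xy}$ from $w$ to $v$, a contradiction. So $v\notin\mathrm{Closure}_\alpha(Z')$.

**Part B: without an obstruction, the inclusion holds.** Let $v\in Z$. Choose $\varepsilon>0$ so small that $v_x>k$ implies $v_x>k+\varepsilon$, for all $x\in X_0$ and all integers $k$. Consider the list
$$
u_x\le v_x\quad(x\in X_0\text{ with }v_x\le\alpha_x),\qquad
u_y\ge b_y:=\min(v_y,\ \alpha_y+\varepsilon)\quad(y\in X_0).
$$

We check that it is compatible with $Z'$. Fix such $x$ and $y$. The weight $Z_{x0}$ contains $-v_x$ but not $1-m_x$, so $m_x-1<v_x\le\alpha_x$. Thus (ii) holds, and so (i) or (iii) fails.

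* If (i) fails, then $b_y-v_x\le v_y-v_x\in Z_{xy}\subseteq Z'_{xy}$.
* If (iii) fails, then $b_y-v_x\le\alpha_y+\varepsilon-v_x<\alpha_y+1-m_x\le c_{xy}$.

In both cases $b_y-v_x\in Z'_{xy}$, as required.

Lemma 2 gives a solution $w$ of $Z'$ that meets the list. If $v_x\le\alpha_x$, then $b_x=v_x$ and so $w_x=v_x$. In particular $w_0=0$, so $w\in Z'$. If $v_x>\alpha_x$, then $w_x\ge b_x>\alpha_x$. By (R2), $v\sim w$. ∎

**Remark.** The algorithm of [1] also uses bounds $\alpha_y=-\infty$. The proof covers these: in Part B, omit the vacuous requirement $u_y\ge-\infty$.

## 4. Lower and upper bounds

Fix $L_x,U_x\in\mathbb N\cup\{-\infty\}$ for $x\in X$, and put $L_0=U_0=0$. We keep the notation $m_x$ and $c_{xy}$.

### 4.1 The test for $\mathfrak a_{\preccurlyeq LU}$

Following [4], say that $w$ *simulates* $v$ if, for every $x$,
$$
v_x\le U_x\ \Rightarrow\ w_x\le v_x,\qquad\text{and}\qquad w_x\le L_x\ \Rightarrow\ w_x\ge v_x .
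$$
Let $\mathfrak a_{\preccurlyeq LU}(Z')$ be the set of valuations simulated by some member of $Z'$.

**Theorem 3** ([3]). *For non-empty zones, $Z\not\subseteq\mathfrak a_{\preccurlyeq LU}(Z')$ if and only if some $x,y\in X_0$ satisfy*
$$
Z_{xy}\not\subseteq Z'_{xy},\qquad m_x\le U_x,\qquad m_x+c_{xy}\le L_y. \tag{$*$}
$$

In [3], the last two conditions are written in the equivalent form $Z_{x0}\ge(\le,-U_x)$ and $Z'_{xy}+(<,-L_y)<Z_{x0}$.

*Proof.* Given $(*)$, take $v\in Z$ as in Part A, and suppose that $w\in Z'$ simulates it. Since $v_x\le m_x\le U_x$, we have $w_x\le v_x\le m_x$. Then $w_y\le m_x+c_{xy}\le L_y$, so $w_y\ge v_y$. Therefore $v_y-v_x\le w_y-w_x\in Z'_{xy}$, contrary to the choice of $v$.

If no pair satisfies $(*)$, take any $v\in Z$ and form the list of Part B with $U_x$ in place of $\alpha_x$ and $L_y$ in place of $\alpha_y$. The compatibility check is unchanged. Lemma 2 gives $w\in Z'$ such that $w_x\le v_x$ whenever $v_x\le U_x$, and $w_y\ge\min(v_y,L_y+\varepsilon)$ for all $y$. This $w$ simulates $v$. ∎

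### 4.2 The variant for $\mathrm{Extra}^+_{LU}$

Put $\alpha_x=\max(L_x,U_x)$. The zone $\mathrm{Extra}^+_{LU}(Z')\supseteq Z'$ of [4] is defined by the matrix
$$
E_{xy}=\begin{cases}
\mathbb R&\text{if } y\ne0\text{ and }\bigl(c_{xy}>L_y\ \text{ or }\ -c_{y0}>L_y\ \text{ or }\ -c_{x0}>U_x\bigr),\\
(-\infty,-U_x)&\text{if } y=0\text{ and }-c_{x0}>U_x,\\
Z'_{xy}&\text{otherwise.}
\end{cases}
$$
This matrix need not be canonical. Say that the *$E$-test accepts* if there is no obstruction when $E$ is used in place of the matrix of $Z'$.

The theorem of [1, §3.3] states that the $E$-test accepts if and only if $Z\subseteq\mathrm{Closure}_\alpha(\mathrm{Extra}^+_{LU}(Z'))$. One direction of this is false.

**Counterexample.** Take clocks $(x,y,z)$ with $L=(1,1,1)$ and $U=\alpha=(1,1,4)$. Let
$$
Z'=\{\,y-x\le1,\ z-y\le1\,\},\qquad Z=\{(1,2,4)\}.
$$
Extrapolation erases only the implied entry $z-x\le2$, so $\mathrm{Extra}^+_{LU}(Z')=Z'$ as a set. Every valuation in the region of $(1,2,4)$ has $z-x=3$, so the inclusion fails.

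However, the only constraint of $E$ that $(1,2,4)$ violates is $z-y\le1$. The pair $(y,z)$ is not an obstruction, because $m_y=2>\alpha_y$. So the $E$-test accepts.

The argument in [1] replaces two consecutive edges by a single edge, which extrapolation may have erased. The following statement holds instead.

**Proposition 4.** *For non-empty zones $Z,Z'$,*
$$
Z\subseteq\mathrm{Closure}_\alpha(\mathrm{Extra}^+_{LU}(Z'))
\ \Longrightarrow\ \text{the $E$-test accepts}
\ \Longrightarrow\ Z\subseteq\mathfrak a_{\preccurlyeq LU}(Z').
$$
*If $L=U$, the three statements are equivalent.*

*Proof.* Part A never uses canonicity of the second matrix, so it gives the first implication.

For the second, suppose that the $E$-test accepts and that some pair $(x,y)$ satisfies $(*)$. Since $m_x\le U_x\le\alpha_x$ and $(x,0)$ is not an obstruction for $E$, we have $-m_x\in Z_{x0}\subseteq E_{x0}$. This excludes $E_{x0}=(-\infty,-U_x)$. Hence $-c_{x0}\le U_x$ and $E_{x0}=Z'_{x0}$, which gives
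$$
-m_x\le c_{x0}\le c_{xy}+c_{y0}.
$$
So both $-c_{y0}$ and $c_{xy}$ are at most $m_x+c_{xy}\le L_y$. Therefore $E_{xy}=Z'_{xy}$, and $(*)$ makes $(x,y)$ an obstruction for $E$. This is a contradiction, so Theorem 3 gives the inclusion.

If $L=U$ and $w$ simulates $v$, then the hypothesis of (R2) holds. So $\mathfrak a_{\preccurlyeq LU}(Z')\subseteq\mathrm{Closure}_\alpha(Z')$, and the third statement implies the first. ∎

The counterexample therefore does not harm the LU reachability algorithm of [1]. The $E$-test accepts every inclusion it was meant to accept. When it accepts, it guarantees $Z\subseteq\mathfrak a_{\preccurlyeq LU}(Z')$, which is the property used in that algorithm's correctness proof.

## References

Section and statement numbers refer to the arXiv versions.

1. F. Herbreteau, D. Kini, B. Srivathsan, I. Walukiewicz. Using non-convex approximations for efficient analysis of timed automata. FSTTCS 2011. arXiv:1110.3704.
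2. P. Bouyer. Forward analysis of updatable timed automata. *Formal Methods in System Design* 24, 2004.
3. F. Herbreteau, B. Srivathsan, I. Walukiewicz. Better abstractions for timed automata. *Information and Computation* 251, 2016. arXiv:1110.3705.
4. G. Behrmann, P. Bouyer, K. G. Larsen, R. Pelánek. Lower and upper bounds in zone-based abstractions of timed automata. *International Journal on Software Tools for Technology Transfer* 8, 2006.
5. S. Akshay, P. Gastin, R. Govind, B. Srivathsan. Simulations for event-clock automata. *Logical Methods in Computer Science* 20(3), 2024. arXiv:2207.02633.
6. S. Akshay, P. Gastin, R. Govind, A. R. Joshi, B. Srivathsan. A unified model for real-time systems: symbolic techniques and implementation. CAV 2023. arXiv:2305.17824.
7. R. Dechter, I. Meiri, J. Pearl. Temporal constraint networks. *Artificial Intelligence* 49, 1991.
8. P. Bouyer, M. Colange, N. Markey. Symbolic optimal reachability in weighted timed automata. CAV 2016. arXiv:1602.00481.
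9. R. Alur, D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126, 1994.
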